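\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conditions}[thm]{Conditions}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\F}{{\cal F}}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\den}{\operatorname{Den}}
\newcommand{\talpha}{\widetilde{\alpha}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A Short Proof of the Localization Formula for Integrals of
Equivariant Forms over Characteristic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
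M.~Libine \cite{L} extended the Berline-Vergne localization formula to
integrals over conic Lagrangian cycles invariant under a real reductive group.
We give a short proof of his formula (Theorem \ref{main}).
We integrate along the rays of the cycle, move the remaining compact chain
by a gradient flow, and compute a residue.

Two clauses of the original statement are false, already on $\BB CP^1$.
We keep the original hypotheses and correct these clauses. The corrected
theorem contains every case in which the original statement is true.
We also recover the Gauss-Bonnet theorem for constructible sheaves when
the moment map is proper on the characteristic cycle.
\end{abstract}

\noindent {\bf Keywords:}
equivariant forms, localization, characteristic cycles, Bott residue formula.

\tableofcontents

\section{Introduction}

The Berline-Vergne formula (\cite{BV}, Theorem 7.11 in \cite{BGV}) computes
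the integral of an equivariantly closed form from data at the zeroes of a
vector field. Its usual proof needs an invariant metric, and so applies to
compact groups.

Following a conjecture of W.~Schmid \cite{Sch}, M.~Libine \cite{L} found a
version for a real reductive group $G_{\BB R}$ whose complexification acts on
a projective manifold $M$ of dimension $n$.
The domain of integration is a $G_{\BB R}$-invariant characteristic cycle
$\Lambda = Ch(\F)$ in $T^*M$. Write $\sigma$ and $\mu$ for the holomorphic
symplectic form and moment map of $T^*M$. When $\mu$ is proper on the support
of $\Lambda$, the formula is the identity
\begin{equation} \label{informal}
\int_{\Lambda} e^{\mu(X)+\sigma} \wedge \alpha(X)
= (-2\pi i)^n \sum_{X_M(p)=0} m_p(X) \frac{\alpha(X)_{[0]}(p)}{\den_p(X)}
\end{equation}
of distributions on a dense open subset $\g g'_{\BB R}$ of the Lie algebra.
Here $\den_p$ is the product of the weights at $p$, and $m_p(X)$ is a local
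Euler characteristic of $\F$.

For flag varieties the two sides of (\ref{informal}) are the two character
formulas of W.~Schmid and K.~Vilonen \cite{SchV2}, which were matched
geometrically in \cite{L1}. The only proof of the general case known to us
is that of \cite{L}, surveyed in \cite{L2}; the later article \cite{L3} treats
compact groups. That proof combines two deformations of non-compact cycles.
The first turns $\Lambda$ into a sum of cotangent spaces, using a
decomposition of $\F$ and the open embedding theorem of \cite{SchV1}.
The second is assembled chart by chart and makes the integral converge
absolutely. The estimates which justify it are taken from \cite{L1}.

We use neither deformation. Our argument has three steps.
\begin{enumerate}
\item
We insert the factor $e^{-\epsilon|\zeta|}$ and integrate along the rays of
$\Lambda$. What remains is an integral over a compact chain and its boundary,
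with denominators $(\epsilon-\mu(X))^k$.
\item
The same denominators appear if, instead of inserting this factor, we move
the compact chain for time $\epsilon$ along a gradient flow of $-\re \mu(X)$.
The numerators change by $O(\epsilon)$.
\item
For every $\epsilon>0$, the integral over the moved chain is a sum of residues
weighted by winding numbers. The winding numbers are the $m_p(X)$.
\end{enumerate}

The individual devices are classical. The residue computation follows
S.-S.~Chern \cite{Ch} and R.~Bott \cite{B}, with a kernel of
Cauchy-Fantappi\`e type. Transgression forms are integrated over normal cycles
of singular sets in the work of J.~Fu \cite{Fu}. Moving a contour by a gradient
flow and reading off its coefficients as intersection numbers is the method
of steepest descent. Our treatment of the multiplicities is modeled on the
local Lefschetz formulas of \cite{GM} and Section 9.6 of \cite{KS}.
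What we add is the reduction to a compact chain in steps 1 and 2, which makes
these devices sufficient.

The main theorem of \cite{L} cannot be proved exactly as printed. It asserts
(\ref{informal}) under a weaker properness hypothesis, and it asserts that
(\ref{informal}) extends to the whole Lie algebra whenever the right hand side
is locally integrable. Examples \ref{ex1} and \ref{ex2} refute these two
assertions. Theorem \ref{main} retains the weaker hypothesis and gives the
correct multiplicities under it, together with the correct condition for the
extension. The proof of the Gauss-Bonnet theorem in \cite{L} uses the second
assertion, and we supply another argument in Section \ref{gb}.
Statement numbers in \cite{L} refer to the arXiv version.

\section{Equivariant Forms and Characteristic Cycles}

Let $G_{\BB C}$ be a connected complex reductive group defined over $\BB R$,
and let $G_{\BB R}$ be a group with
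$G_{\BB C}(\BB R)^0 \subset G_{\BB R} \subset G_{\BB C}(\BB R)$.
Let $U_{\BB R} \subset G_{\BB C}$ be a subgroup, not necessarily compact,
whose Lie algebra $\g u_{\BB R}$ is a real form of $\g g_{\BB C}$.
Suppose that $G_{\BB C}$ acts algebraically on a smooth complex projective
variety $M$ of dimension $n \ge 1$, and that a maximal torus has isolated
fixed points.

As in \cite{BGV}, $X_M$ is the vector field with flow $\exp(-tX)$.
Its zero set is $M_0(X)$, the equivariant differential is $d-\iota(X_M)$, and
the subscript $[k]$ selects the component of degree $k$ of a form.
Let $\pi: T^*M \to M$ be the holomorphic cotangent bundle. We identify $M$
with the zero section and omit $\pi^*$ in front of forms.
In standard coordinates $(z,\xi)$ put
$$
\theta = \sum_j \xi_j\,dz_j, \qquad \sigma = d\theta, \qquad
h_X(\zeta) = \langle \zeta, X_M \rangle, \qquad \mu(X) = -h_X.
$$
The function $h_X$ is holomorphic on $T^*M$, linear on the fibers, and linear
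in $X \in \g g_{\BB C}$. Thus $\mu$ is also a map $T^*M \to \g g_{\BB C}^*$.
The form $\mu+\sigma$ is the equivariant differential of $\theta$, hence
equivariantly closed. We identify $T^*M$ with the real cotangent bundle by
$\zeta \mapsto 2\re\zeta$, so that the differential of a real function $\psi$
corresponds to $\partial\psi$. Let $|\zeta|$ be the Fubini-Study norm and
$D = \{|\zeta| \le 1\} \subset T^*M$.

A {\em conic Lagrangian cycle} is an $\BB R^{>0}$-invariant integral
Borel-Moore $2n$-cycle $\Lambda$ in $T^*M$ whose support $|\Lambda|$ lies in
$\bigcup_{S \in {\cal S}} T^*_SM$ for a semi-algebraic Whitney stratification
${\cal S}$ of $M$. Such cycles are exactly the characteristic cycles $Ch(\F)$
of bounded $\BB R$-constructible complexes $\F$ (Theorem 9.7.10 in \cite{KS};
see also \cite{SchV1}). The map $Ch$ is additive, and $Ch(\BB C_M)$ is $M$ with
its complex orientation. The only other fact we need about $Ch$ is Kashiwara's
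index theorem. Its second part is used only in Section \ref{gb}.

\begin{thm}[\cite{K}; Theorem 9.5.6 and Corollary 9.5.2 in \cite{KS}]
\label{index}
Let $\F$ be constructible with respect to ${\cal S}$.
\begin{enumerate}
\item
Let $\psi$ be a real analytic function near $p \in M$ with $\psi(p)=0$.
If the graph $\Gamma_\psi$ of $d\psi$ meets $\bigcup_S T^*_SM$ only over $p$,
then
$$
\#\bigl(\Gamma_\psi \cap Ch(\F)\bigr)
= \chi\bigl((R\Gamma_{\{\psi \ge 0\}}\F)_p\bigr).
$$
\item
$\#([M] \cap Ch(\F)) = \chi(M,\F)$.
\end{enumerate}
\end{thm}

Here $\#$ denotes the intersection number; \cite{Schu} compares the sign
conventions in the literature. We use the basic properties of subanalytic sets
\cite{DM} freely. All compact chains below are images of compact subanalytic
chains under smooth maps, so they have finite volume and satisfy Stokes'
formula.

Let ${\cal L}^+_{G_{\BB R}}(M)$ be the group of $G_{\BB R}$-invariant conic
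Lagrangian cycles, and let ${\cal E}$ be the real vector field which generates
the dilations of the fibers. Then
\begin{equation} \label{euler}
h_X = \sigma({\cal E}, X_{T^*M}).
\end{equation}
If $\Lambda \in {\cal L}^+_{G_{\BB R}}(M)$ and $X \in \g g_{\BB R}$, both vector
fields are tangent to the smooth part of $|\Lambda|$, on which $\re\sigma$
vanishes. Therefore
\begin{equation} \label{imaginary}
\re h_X = 0 \text{ on } |\Lambda|, \qquad \text{that is,} \qquad
\mu(|\Lambda|) \subset i\g g_{\BB R}^*.
\end{equation}

\section{Statement of the Main Result}

The integrands are those of \cite{L}.

\begin{conditions} \label{conditions} {\em
The map $\alpha: \g g_{\BB C} \to \Omega^*(M)$ has these properties:
\begin{enumerate}
\item it is holomorphic;
\item $\alpha(X)_{[2k]}$ is a sum of forms of types $(j,2k-j)$ with $j \ge k$;
\item $\alpha|_{\g u_{\BB R}}$ is $U_{\BB R}$-equivariant and equivariantly
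closed.
\end{enumerate}
}\end{conditions}

Put $\talpha(X) = e^{\mu(X)+\sigma} \wedge \alpha(X)$ and
$$
\omega_X = \talpha(X)_{[2n]}
= e^{-h_X} \sum_{k=0}^n \frac{\sigma^k}{k!} \wedge \alpha(X)_{[2n-2k]}.
$$
The following observation and its proof are due to Libine
(Lemma 16 in \cite{L}).

\begin{lem} \label{closed}
We have $d\omega_X = 0$ for all $X \in \g g_{\BB C}$.
\end{lem}

\pf
By the second condition, each monomial of $\talpha(X)_{[2n+2]}$ has at least
$n+1$ factors $dz_j$, so this form is zero. For $X \in \g u_{\BB R}$ the third
condition gives $d\omega_X = \iota(X_{T^*M})\talpha(X)_{[2n+2]} = 0$.
The first condition extends this to $\g g_{\BB C}$.
\qed

A {\em test form} is a smooth compactly supported form $\phi$ of top degree
on $\g g_{\BB R}$. Its Fourier transform
$\hat\phi(\lambda) = \int e^{\langle X,\lambda\rangle}\phi(X)$ decays rapidly
on $i\g g_{\BB R}^*$. For $\Lambda \in {\cal L}^+_{G_{\BB R}}(M)$ we study
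\begin{equation} \label{int}
I_\Lambda(\phi) = \int_\Lambda \Bigl( \int_{\g g_{\BB R}} \omega_X\,\phi(X) \Bigr),
\end{equation}
which is written $\int_\Lambda \mu^*(\widehat{\phi\alpha}) \wedge e^\sigma$
in \cite{L}. On a closed conic set, $\mu$ is proper exactly when it has no
zeroes outside $M$, and then $\|\mu(\zeta)\| \ge c|\zeta|$ for some $c>0$.
So if $\mu$ is proper on $|\Lambda|$, the inner integral decays rapidly on
$|\Lambda|$ by (\ref{imaginary}), and $I_\Lambda$ is a distribution on
$\g g_{\BB R}$.

The hypothesis of \cite{L} is weaker. It asks only that $\mu$ be proper on
$\supp(\sigma|_\Lambda)$, the closure of the set of smooth points of $|\Lambda|$
at which the pullback of $\sigma$ to $|\Lambda|$ is non-zero.
The next lemma measures the difference. Let $\Lambda_0$ be the chain obtained
by restricting $\Lambda$ to
$$
Z = \{\zeta \in |\Lambda| \setminus M;\: \mu(\zeta)=0\}.
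$$

\begin{lem} \label{null}
Suppose that $\mu$ is proper on $\supp(\sigma|_\Lambda)$. Then $\Lambda_0$
belongs to ${\cal L}^+_{G_{\BB R}}(M)$, every $\omega_X$ restricts to zero on
$\Lambda_0$, and $\mu$ is proper on $|\Lambda-\Lambda_0|$.
In particular, (\ref{int}) converges and $I_\Lambda = I_{\Lambda-\Lambda_0}$.
\end{lem}

\pf
By properness, $Z$ is disjoint from $\supp(\sigma|_\Lambda)$.
By (\ref{euler}) and the density of smooth points, $\mu$ vanishes on
$|\Lambda| \setminus \supp(\sigma|_\Lambda)$.
Thus $Z$ is the complement of $\supp(\sigma|_\Lambda)$ in
$|\Lambda| \setminus M$, and it is both open and closed there.
It follows that $\mu$ is proper on $|\Lambda-\Lambda_0|$, and that
$\partial\Lambda_0$ is supported in $\overline Z \cap M = \pi(Z)$.

Let $T$ be the tangent space at a smooth point of $Z$. It has real dimension
$2n$, and the complex subspace $T+iT$ is isotropic for $\sigma$. Hence $T=iT$.
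So $T$ contains the vertical vectors ${\cal E}$ and $i{\cal E}$, and $d\pi$ has
rank at most $2n-2$ on $T$. Consequently $\alpha(X)_{[2n]}$ vanishes on $T$.
Since $\sigma$ does too, so does $\omega_X$.
Moreover $\dim \pi(Z) \le 2n-2$, so the $(2n-1)$-chain $\partial\Lambda_0$ is
zero. Finally, $Z$ is conic and $G_{\BB R}$-invariant.
\qed

Let $\g g'_{\BB R}$ consist of the regular semisimple $X \in \g g_{\BB R}$ for
which all zeroes of $X_M$ are non-degenerate. It is the complement of a proper
algebraic subset, and it contains the set denoted by $\g g'_{\BB R}$ in \cite{L}.
For $X \in \g g'_{\BB R}$, the maximal torus $T_{\BB C}(X)$ which centralizes $X$
fixes each point $p$ of the finite set $M_0(X)$.
Linearizing the action of its maximal compact subgroup, we get holomorphic
coordinates centered at $p$ in which
\begin{equation} \label{linear}
h_Y = -\sum_{j=1}^n \beta_{p,j}(Y)\, z_j \xi_j
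\qquad \text{for all } Y \in \operatorname{Lie} T_{\BB C}(X).
\end{equation}
The $\beta_{p,j}$ are the weights of $T_pM$. We set
$\den_p(X) = \prod_j \beta_{p,j}(X) \ne 0$.

Choose a cocharacter $\nu: \BB C^\times \to T_{\BB C}(X)$ such that every
$\langle \beta_{p,j}, \nu \rangle$ is non-zero and has the sign of
$\re\beta_{p,j}(X)$ whenever $\re\beta_{p,j}(X) \ne 0$.
Such $\nu$ exist by rational approximation, and they include the choices made
in \cite{L}. By \cite{BB}, the attracting set
$$
O_p = \{x \in M;\: \lim_{t \to 0} \nu(t)^{-1} x = p\}
$$
is a smooth locally closed subvariety, and its tangent space at $p$ is the sum
of the weight spaces with $\langle \beta_{p,j}, \nu \rangle < 0$.
Let $z''$ be the corresponding coordinates and $z'$ the remaining ones.
Near $p$ we have $O_p = \{z'=0\}$, because $O_p$ contains this subspace and has
the same dimension. The {\em multiplicity} of a constructible complex $\F$
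at $p$ is
\begin{equation} \label{m}
m_p(X) = \chi\bigl( R\Gamma_{\{p\}} (\F|_{O_p})_p \bigr).
\end{equation}

\begin{thm} \label{main}
Let $\alpha$ satisfy Conditions \ref{conditions}, let
$\Lambda \in {\cal L}^+_{G_{\BB R}}(M)$, and suppose that $\mu$ is proper on
$\supp(\sigma|_\Lambda)$. Then for every test form $\phi$ supported in
$\g g'_{\BB R}$,
\begin{equation} \label{identity}
I_\Lambda(\phi) = \int_{\g g_{\BB R}} F_\alpha\,\phi,
\end{equation}
where $F_\alpha$ is the smooth $Ad(G_{\BB R} \cap U_{\BB R})$-invariant function
on $\g g'_{\BB R}$ given by
\begin{equation} \label{mainequation}
F_\alpha(X) = (-2\pi i)^n \sum_{p \in M_0(X)}
m_p(X) \frac{\alpha(X)_{[0]}(p)}{\den_p(X)}.
\end{equation}

The integers $m_p(X)$ are the multiplicities (\ref{m}) of any $\F$ with
$Ch(\F) = \Lambda-\Lambda_0$. If $\mu$ is proper on $|\Lambda|$, then
$\Lambda_0=0$.

If the distribution $I_\Lambda$ is a locally integrable function on
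$\g g_{\BB R}$, then (\ref{identity}) holds for all test forms on $\g g_{\BB R}$.
\end{thm}

Theorem 20 of \cite{L} differs from this in two places. It takes
$Ch(\F)=\Lambda$ even when $\Lambda_0 \ne 0$, and its last clause assumes only
that $F_\alpha$ is locally integrable. Both changes are necessary.
To see this, let $G_{\BB C} = \BB C^\times$ act on $\BB CP^1$ by multiplication,
and take $G_{\BB R} = U_{\BB R} = U(1)$ and $\alpha=1$.
For $X=it$ we have $\mu(X) = itz\xi$, and $\g g'_{\BB R} = \{t \ne 0\}$.

\begin{ex} \label{ex1} {\em
Let $\F$ be the skyscraper sheaf at $0$, so that $\Lambda = Ch(\F)$ is the fiber
$T^*_0M$. The form $\sigma$ vanishes on this fiber. Hence
$\supp(\sigma|_\Lambda)$ is empty, the properness hypothesis holds, and
$I_\Lambda=0$. But $\F$ has multiplicities $m_0=1$ and $m_\infty=0$, for which
(\ref{mainequation}) gives $-2\pi/t$. Here $\Lambda_0=\Lambda$.
\qed
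}\end{ex}

\begin{ex} \label{ex2} {\em
Let $\F$ be the constant sheaf on the unit circle. Then $\Lambda = Ch(\F)$ is
the cylinder $z=e^{i\vartheta}$, $z\xi = s \in \BB R$. On it
$\sigma = i\,ds \wedge d\vartheta$ and $\mu(X)=its$, so $\mu$ is proper on
$|\Lambda|$. Both multiplicities vanish, and $F_\alpha=0$ is locally integrable.
However, for $\phi = f(t)\,dt$,
$$
I_\Lambda(\phi) = \pm 2\pi i \int_{\BB R} \int_{\BB R} e^{its} f(t)\,dt\,ds
= \pm 4\pi^2 i\, f(0).
$$
This is the delta function familiar from the index theory of transversally
elliptic operators on the circle.
\qed
}\end{ex}

\begin{rem} {\em
Theorem \ref{main} contains every true case of the statement in \cite{L}.
Multiplicities are additive in $\F$, so the formula with $Ch(\F)=\Lambda$ holds
exactly when the sum (\ref{mainequation}) for a complex with characteristic
cycle $\Lambda_0$ vanishes. If (\ref{identity}) holds for all $\phi$ with
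$F_\alpha$ locally integrable, then $I_\Lambda$ is locally integrable.
The application to characters (Remark 24 in \cite{L}) is unaffected:
$\mu$ is proper for flag varieties, and Harish-Chandra's regularity theorem
concerns $I_\Lambda$ itself.
}\end{rem}

By Lemma \ref{null} we may replace $\Lambda$ with $\Lambda-\Lambda_0$.
{\em From now on $\mu$ is proper on $|\Lambda|$ and $\Lambda = Ch(\F)$.}

\section{A Residue Formula}

Fix $X \in \g g'_{\BB R}$ and write $h=h_X$. Put
$$
a = \alpha(X)_{[2n]}, \qquad
\gamma_k = \theta \wedge \sigma^{k-1} \wedge \alpha(X)_{[2n-2k]}
\quad (1 \le k \le n).
$$
On the open set $P = \{\re h > 0\} \subset T^*M$ define
$$
\Psi = \sum_{k=1}^n \frac{\gamma_k}{h^k}.
$$

\begin{lem} \label{transgression}
We have $d\Psi = -a$ on $P$.
\end{lem}

\pf
Let $\lambda_r(\zeta) = r\zeta$. The map $(r,\zeta) \mapsto r\zeta$ pulls
$\sigma$ back to $r\sigma + dr \wedge \theta$, so it pulls $\omega_X$ back to
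\begin{equation} \label{polar}
\lambda_r^*\omega_X + dr \wedge \eta_r, \qquad
\eta_r = e^{-rh} \sum_{k=1}^n \frac{r^{k-1}}{(k-1)!}\,\gamma_k.
\end{equation}
Lemma \ref{closed} gives $d\eta_r = \frac{\partial}{\partial r}\lambda_r^*\omega_X$.
Integrate over $0<r<\infty$. On $P$ we have $\int_0^\infty \eta_r\,dr = \Psi$,
while $\lambda_r^*\omega_X$ equals $a$ at $r=0$ and tends to zero as
$r \to \infty$.
\qed

The set $P$ is a bundle of open half-spaces over $M \setminus M_0(X)$.
Hence $\pi$ induces an isomorphism
\begin{equation} \label{homology}
H_{2n}(T^*M,P) \simeq H_{2n}\bigl(M, M \setminus M_0(X)\bigr)
= \bigoplus_{p \in M_0(X)} \BB Z.
\end{equation}
For a compact $2n$-chain $C$ with boundary in $P$, let $\deg_p C$ be the
components of its class. In other words, $\pi(C)$ covers the point $p$
exactly $\deg_p C$ times.

\begin{prop} \label{residue}
For every such chain $C$,
$$
\int_C a + \int_{\partial C} \Psi
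= (-2\pi i)^n \sum_{p \in M_0(X)} (\deg_p C)\,
\frac{\alpha(X)_{[0]}(p)}{\den_p(X)}.
$$
\end{prop}

\pf
Since $da=0$ and $d\Psi=-a$, the left hand side depends only on the class of
$C$ in (\ref{homology}). It is enough to evaluate it on the generator attached
to $p$. In the coordinates (\ref{linear}) consider the section
$$
s = -\sum_j \frac{\bar z_j\,dz_j}{\beta_{p,j}(X)}, \qquad h \circ s = |z|^2.
$$
For every small $r$, the graph of $s$ over $\{|z| \le r\}$ represents this
generator. By Stokes' formula the value on it is
$$
\int_{|z| \le r} a + \sum_{k=1}^n r^{-2k} \int_{|z| \le r} d(s^*\gamma_k).
$$
The ball has volume $\pi^n r^{2n}/n!$, so only the term $k=n$ survives as
$r \to 0$. Since $s^*\theta = s$ and $d\bar z_j \wedge dz_j = 2i\,dx_j \wedge dy_j$,
the value of $d(s^*\gamma_n)$ at $z=0$ is
$$
\alpha(X)_{[0]}(p)\,(ds)^n
= n!\,(-2i)^n\, \frac{\alpha(X)_{[0]}(p)}{\den_p(X)}\,
dx_1 \wedge dy_1 \wedge \dots \wedge dx_n \wedge dy_n.
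$$
Multiplying by $\pi^n/n!$ gives the result.
\qed

\section{Deformation of $Ch(\F)$ in $T^*M$}

Let $\Lambda_D$ be the part of $\Lambda$ in the disc bundle $D$, and let
$N = \partial\Lambda_D$, a compact cycle in the sphere bundle $\partial D$.
By (\ref{imaginary}), $N$ lies in $\{\re h=0\}$. We push it into $P$.

Fix a Hermitian metric on the complex manifold $T^*M$, and let $W$ be the
gradient of $\re h$. The Cauchy-Riemann equations give $W(\im h)=0$, so
$Wh = |W|^2$. Because the zeroes of $X_M$ are non-degenerate, $W$ vanishes only
at the points of $M_0(X)$ in the zero section.
Choose smooth functions $\rho_0, \rho_1 \ge 0$, independent of $X$, with compact
supports in $\{|\zeta|<1\}$ and $T^*M \setminus M$ respectively, such that
$\rho_0+\rho_1>0$ on $D$ and $\rho_1=1$ near $\partial D$.
Let $\Phi_\epsilon$ be the flow of the compactly supported vector field
$$
\bigl(\rho_0 + \rho_1 |W|^{-2}\bigr)\, W.
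$$
It is smooth in $(\epsilon,X,\zeta) \in \BB R \times \g g'_{\BB R} \times T^*M$.
The derivative of $h$ along the flow is $\rho_0|W|^2+\rho_1$. Therefore
\begin{align}
&\Phi_\epsilon\bigl(|\Lambda_D| \setminus M_0(X)\bigr) \subset P
&&\text{for all } \epsilon>0, \label{push} \\
&h \circ \Phi_\epsilon = h+\epsilon \text{ on } \partial D
&&\text{for } 0 \le \epsilon \le \epsilon_0, \label{shift}
\end{align}
where $\epsilon_0>0$ can be chosen uniformly for $X$ in a compact subset of
$\g g'_{\BB R}$.

To compute the degrees of $\Phi_\epsilon\Lambda_D$, we first express $m_p(X)$
as an intersection number. The idea is to choose $\psi$ so that $\{\psi<0\}$ is
a thin horn around $O_p \setminus \{p\}$. The map $q$ in the proof plays the
role of the indicator maps of \cite{GM}.

\begin{lem} \label{horn}
Let $\F$ be constructible with respect to ${\cal S}$, and let
$\psi = |z'|^2 - |z''|^{2l}$, where $l$ is a large integer depending only on
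${\cal S}$ and the coordinates. Over a small neighborhood of $p$, the graph
$\Gamma_\psi$ meets $\bigcup_S T^*_SM$ only at $p$, and
$$
\#\bigl(\Gamma_\psi \cap Ch(\F)\bigr) = m_p(X).
$$
\end{lem}

\pf
Consider $q = (u,v) = (|z'|^2,|z''|^2)$ as a proper map from a small
neighborhood $\{u,v<\delta_0\}$ of $p$ to the square $(-\delta_0,\delta_0)^2$.
Let $\Sigma$ be the closure of the set of critical values of the restrictions
of $q$ to the strata. By Sard's theorem, $\Sigma$ is a subanalytic set of
dimension at most one. Each of its finitely many half-branches at the origin
either lies in the axis $u=0$ or has finite order of contact with it.
So for large $l$ and small $\delta$ the horn
$$
H = \{0<v<\delta,\ 0<u \le v^l\}
$$
misses $\Sigma$. By Thom's isotopy lemma, $Rq_*\F$ has locally constant
cohomology on $H$.

The points of $\Gamma_\psi \cap T^*_SM$ correspond to the critical points of
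$\psi|_S$. There are finitely many critical values, so all critical points
close to $p$ satisfy $\psi=0$. A point of $\{\psi=0\} \setminus \{p\}$ close to
$p$ is mapped into $H$. There $q|_S$ is a submersion, and hence so is
$\psi|_S = (u-v^l)|_S$. This proves the first assertion.

The region $Q = \{0<v<\delta,\ 0 \le u<v^l\}$ is homeomorphic to
$[0,\infty) \times (0,\delta)$, and the cohomology of $Rq_*\F$ is locally
constant off the edge $Q_0 = Q \cap \{u=0\}$. Thus $Rq_*\F$ is conic in the
first variable, and the restriction
$R\Gamma(Q,Rq_*\F) \to R\Gamma(Q_0,Rq_*\F)$ is an isomorphism
(Proposition 3.7.5 in \cite{KS}). By proper base change this says that, for the
neighborhoods $B_\delta = \{u,v<\delta\}$ of $p$, restriction is an isomorphism
$$
R\Gamma\bigl(B_\delta \cap \{\psi<0\}, \F\bigr) \simeq
R\Gamma\bigl(B_\delta \cap O_p \setminus \{p\}, \F\bigr).
$$
Let $\delta \to 0$ and take the cones of the maps from $\F_p$ to the two sides.
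We get $(R\Gamma_{\{\psi \ge 0\}}\F)_p \simeq R\Gamma_{\{p\}}(\F|_{O_p})_p$,
and Theorem \ref{index} finishes the proof.
\qed

\begin{prop} \label{degree}
For all $\epsilon>0$ and $p \in M_0(X)$ we have
$\deg_p(\Phi_\epsilon\Lambda_D) = m_p(X)$.
\end{prop}

\pf
By (\ref{push}) the degree is defined and independent of $\epsilon>0$, so we may
take $\epsilon$ small. Let $\psi$ be as in Lemma \ref{horn}.
The numbers $\re\beta_{p,j}(X)$ are non-negative for the coordinates $z'$ and
non-positive for the coordinates $z''$. So (\ref{linear}) gives
$\re h(\partial\psi) \le 0$, that is,
\begin{equation} \label{disjoint}
\Gamma_\psi \cap P = \varnothing.
\end{equation}

Let $L$ be the boundary of the part of $\Lambda_D$ lying over a small closed ball
around $p$. It is a $(2n-1)$-cycle in $|\Lambda_D| \setminus M_0(X)$ which
misses $\Gamma_\psi$. For a map $f: |L| \to \BB C^n \setminus \{0\}$, let $w(f)$
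be the winding number of $f(L)$ around $0$. Since $\Gamma_\psi$ is cut out by
$\xi-\partial\psi(z)$, Lemma \ref{horn} and the definition of $\deg_p$ give
$$
m_p(X) = \kappa\, w(\xi-\partial\psi), \qquad
\deg_p(\Phi_\epsilon\Lambda_D) = w(z \circ \Phi_\epsilon),
$$
where the sign $\kappa$ depends only on orientation conventions.
Consider the two homotopies
$$
(\xi-\partial\psi) \circ \Phi_t \quad (0 \le t \le \epsilon), \qquad\qquad
(t\xi-\partial\psi) \circ \Phi_\epsilon \quad (1 \ge t \ge 0).
$$
Neither vanishes on $|L|$. For $t>0$ this follows from (\ref{push}) and
(\ref{disjoint}), because $P$ is conic. For $t=0$ in the second homotopy, note
that $\partial\psi$ vanishes only at $p$, and $p \notin \pi(P)$. Hence
$$
m_p(X) = \kappa\, w(-\partial\psi \circ \Phi_\epsilon)
= \kappa\kappa' \deg_p(\Phi_\epsilon\Lambda_D),
$$
where $\kappa'$ is the local degree of $z \mapsto -\partial\psi(z)$ at $0$.
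The factor $\kappa\kappa'$ is the intersection number of $\Gamma_\psi$ with the
zero section. By Lemma \ref{horn} for the constant sheaf, it equals
$(-1)^{\dim_{\BB R} O_p} = 1$.
\qed

In particular, $m_p(X)$ depends only on $\Lambda$, $X$ and $p$, and not on the
choice of $\F$ or $\nu$.

\section{Proof of Theorem \ref{main}}

Let $\phi$ have compact support $K \subset \g g'_{\BB R}$. By dominated
convergence and Fubini's theorem,
$$
I_\Lambda(\phi) = \lim_{\epsilon \to 0^+} \int_{\g g_{\BB R}} F^\epsilon\,\phi,
\qquad \text{where} \qquad
F^\epsilon(X) = \int_\Lambda e^{-\epsilon|\zeta|}\,\omega_X.
$$
The cycle $\Lambda$ is the sum of a chain in the zero section, where
$\omega_X=a$, and the cone $(0,\infty) \times N$, on which $a$ restricts to zero.
Integrating (\ref{polar}) along the rays of the cone, we find
\begin{equation} \label{damped}
F^\epsilon(X) = \int_{\Lambda_D} a
+ \sum_{k=1}^n \int_N \frac{\gamma_k}{(h+\epsilon)^k}.
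\end{equation}
On the other hand, apply Proposition \ref{residue} to
$C = \Phi_\epsilon\Lambda_D$. By Proposition \ref{degree} and (\ref{shift}),
for $X \in K$ and $0<\epsilon \le \epsilon_0$,
\begin{equation} \label{moved}
F_\alpha(X) = \int_{\Lambda_D} \Phi_\epsilon^* a
+ \sum_{k=1}^n \int_N \frac{\Phi_\epsilon^*\gamma_k}{(h+\epsilon)^k}.
\end{equation}

It remains to compare these two expressions. On the compact set $|N|$, the map
$\mu$ takes values in $i\g g^*_{\BB R} \setminus \{0\}$. So for every test form
$\tau$ supported in $K$ we have
$|\hat\tau(r\mu(\zeta))| \le c_1 \|\tau\|_{{\cal C}^{n+1}} (1+r)^{-n-1}$
for $\zeta \in |N|$ and $r \ge 0$. For $1 \le k \le n$ this gives
\begin{equation} \label{estimate}
\biggl| \int_{\g g_{\BB R}} \frac{\tau(X)}{(h_X(\zeta)+\epsilon)^k} \biggr|
= \biggl| \int_0^\infty \frac{r^{k-1}}{(k-1)!}\, e^{-\epsilon r}\,
\hat\tau\bigl(r\mu(\zeta)\bigr)\,dr \biggr|
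\le c_2 \|\tau\|_{{\cal C}^{n+1}},
\end{equation}
with $c_2$ independent of $\tau$, $\epsilon$ and $\zeta \in |N|$.

The forms $\Phi_\epsilon^*a-a$ and $\Phi_\epsilon^*\gamma_k-\gamma_k$ are smooth
in $(\epsilon,X,\zeta)$ and vanish at $\epsilon=0$. Hence they are
$O(\epsilon)$ on $K \times D$, and so are their $X$-derivatives of order at most
$n+1$. Subtract (\ref{damped}) from (\ref{moved}), multiply by $\phi$, and
integrate over $X$ first. Apply (\ref{estimate}) with $\tau$ equal to $\phi$
times a coefficient of $\Phi_\epsilon^*\gamma_k-\gamma_k$ at $\zeta$.
Since $\Lambda_D$ and $N$ have finite volume, we obtain
$$
\int_{\g g_{\BB R}} (F_\alpha - F^\epsilon)\,\phi = O(\epsilon).
$$
This proves (\ref{identity}).

Formula (\ref{moved}) shows that $F_\alpha$ is smooth.
An element $g \in G_{\BB R} \cap U_{\BB R}$ preserves $\Lambda$, and the identity
$\omega_{g \cdot X} = g \cdot \omega_X$ extends by holomorphy from
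$\g u_{\BB R}$ to $\g g_{\BB C}$. So $g$ preserves $I_\Lambda$, and hence
$F_\alpha$. Finally, if $I_\Lambda$ is a locally integrable function, then by
(\ref{identity}) it equals $F_\alpha$ almost everywhere on $\g g'_{\BB R}$,
whose complement has measure zero. This gives the last assertion.
\qed

\section{A Gauss-Bonnet Theorem for Constructible Sheaves} \label{gb}

Theorem 43 of \cite{L} is deduced there from the clause refuted by
Example \ref{ex2}, and it fails for the sheaf of Example \ref{ex1}.
We show that it holds for the Euler form of a K\"ahler metric when $\mu$ is
proper on the characteristic cycle.

Let $U_{\BB R}$ be a compact real form of $G_{\BB C}$. Let $\nabla$ and $R$ be the
connection and curvature of a $U_{\BB R}$-invariant K\"ahler metric on the
holomorphic tangent bundle $TM$, and let $V_X$ be the $(1,0)$-part of $X_M$.
The equivariant Euler form (Section 7.1 of \cite{BGV}), extended to
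$\g g_{\BB C}$, is
$$
\chi_{\g g_{\BB C}}(X) = i^n \det(R-\nabla V_X).
$$
It satisfies Conditions \ref{conditions}, and
$\chi_{\g g_{\BB C}}(X)_{[0]}(p) = i^n \den_p(X)$ for $p \in M_0(X)$.

\begin{thm} \label{bonnet}
Let $\alpha = \chi_{\g g_{\BB C}}$ and
$\Lambda = Ch(\F) \in {\cal L}^+_{G_{\BB R}}(M)$, and suppose that $\mu$ is proper
on $|\Lambda|$. Then for every test form $\phi$ on $\g g_{\BB R}$,
$$
(2\pi)^{-n} I_\Lambda(\phi) = \chi(M,\F) \int_{\g g_{\BB R}} \phi.
$$
\end{thm}

\pf
On $\g g'_{\BB R}$, Theorem \ref{main} gives $F_\alpha = (2\pi)^n \sum_p m_p(X)$.
Take a section $s_0$ of $T^*M$ with $h \circ s_0 = -|V_X|^2$, and use a partition
of unity to glue it to the sections $\partial\psi$ of Lemma \ref{horn} near the
points $p$. By (\ref{imaginary}), (\ref{disjoint}) and Lemma \ref{horn}, the
graph of the resulting section meets $|\Lambda|$ only at the points $p$, with
intersection numbers $m_p(X)$. This graph is homologous to $M$, so
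$\sum_p m_p(X) = \chi(M,\F)$ by Theorem \ref{index}.
It remains to show that the distribution $I_\Lambda$ is constant on
$\g g_{\BB R}$.

We use a variant of the Mathai-Quillen construction \cite{MQ}.
On the total space of $T^*M \oplus TM$, with fiber coordinates $\xi_j$ and $v^j$,
consider forms with values in the exterior algebra of $T^*M \oplus TM$.
Denote by ${\sf e}^j$ and ${\sf f}_j$ the odd generators corresponding to $dz_j$
and $\partial/\partial z_j$. Summing over repeated indices, put
$$
{\bf x} = \xi_j {\sf e}^j, \quad {\bf v} = v^j {\sf f}_j, \quad
{\bf R} = R^l_k\, {\sf f}_l {\sf e}^k, \quad
A = -\xi_j v^j + \nabla{\bf x} - \nabla{\bf v} + {\bf R}.
$$
Let $\delta$ be the odd derivation which kills scalar forms and satisfies
$\delta{\sf e}^j = -v^j$ and $\delta{\sf f}_j = \xi_j$. Then
$$
\delta(\nabla{\bf x} - \nabla{\bf v}) = d(\xi_j v^j), \qquad
\delta{\bf R} = \nabla^2{\bf v} - \nabla^2{\bf x}, \qquad \nabla{\bf R}=0,
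$$
so $(\nabla+\delta)\exp A = 0$. The top element $\prod_j {\sf f}_j{\sf e}^j$ is
globally defined and parallel, and $\delta$ lowers the exterior degree.
Hence the coefficient $\Xi$ of this element in $\exp A$ is a closed $2n$-form.

Let $s_X: T^*M \to T^*M \oplus TM$ be given by $v = V_X$.
We have $R^l_k = \bar\partial\Gamma^l_{jk} \wedge dz_j$, and the Christoffel
symbols of a K\"ahler metric are symmetric in $j$ and $k$. Therefore
$$
s_X^*A = \mu(X) + \nabla{\bf x} + (\hat R - \nabla V_X)^l_j\, dz_j\, {\sf f}_l,
$$
where the hat means that each $dz_k$ is replaced with ${\sf e}^k$.
The part of $\exp(s_X^*A)$ containing all the ${\sf f}_j$ is
$$
\exp\bigl(\mu(X)+\nabla{\bf x}\bigr)\, \det(\hat R - \nabla V_X)\,
\prod_j dz_j\,{\sf f}_j.
$$
Since all the $dz_j$ are present, $\nabla{\bf x}$ may be replaced here with
$d\xi_j\,{\sf e}^j = \hat\sigma$. Taking the coefficient of
${\sf e}^1 \cdots {\sf e}^n$, we get $\omega_X = \pm i^n s_X^*\Xi$, with a sign
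depending only on $n$.

Since $\Xi$ is closed, Cartan's homotopy formula shows that the derivative of
$\omega_X$ in a direction $Y \in \g g_{\BB R}$ is $db_X$, where
$b_X = \pm i^n s_X^*\bigl(\iota(V_Y)\Xi\bigr)$ and $V_Y$ is viewed as a vertical
vector field. The form $b_X$ is $e^{\mu(X)}$ times a form polynomial in $X$ and
$\xi$. So $\int b_X\,\phi(X)$ decays rapidly on $|\Lambda|$, and by Stokes'
formula its differential has integral zero over $\Lambda$.
Thus all first derivatives of $I_\Lambda$ vanish.
\qed

\end{document}
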